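# Random copolymer: exact solution of the Gaussian variational theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Moskalenko, Kuznetsov and Dawson derived a Gaussian replica free energy for a random amphiphilic ring. Solving it numerically with one step of replica symmetry breaking, they found a scale dependent freezing transition. We solve their variational problem analytically, with an arbitrary Parisi function for every Fourier mode, for long thin chains and for dense globules of any fixed length $N\ge20$. For long chains we obtain the phase diagram. Freezing is of third order, no finite number of Parisi steps is exact, and there are two distinct frozen phases. All modes freeze at the same point, with amplitudes given explicitly as functions of the wave number. The freezing line ends on the collapse line. At fixed $N$ it has the asymptotic form $\tilde\Delta_f^2=2\sqrt2\,(1-3/N)\,u_4/|u_2|$.

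## 1. Introduction

Replica theories of random heteropolymers usually predict freezing with one step of replica symmetry breaking [1]. On the Bethe lattice a continuous transition to a fully broken phase is also possible, depending on sequence correlations [2]. For the amphiphilic chain [3], Garel, Leibler and Orland [4] used a product trial state and found collapse without freezing.

Moskalenko, Kuznetsov and Dawson [5] allowed Gaussian correlations between replicas in each Fourier mode. From one-step numerical solutions, shown for $N=20$ and $50$, they reported that:

- long wavelength modes freeze first, while short wavelength modes remain uncorrelated;
- the freezing line behaves as $\tilde\Delta_f\sim|u_2|^{-\gamma}$, with $\gamma\simeq0.66$, and hardly depends on $N$;
- the coil, liquid and frozen phases may meet at one point.

They left open how many Parisi steps are needed. A sequel [6] related the free energy near the transition to that of the Ising spin glass. Whether modes freeze separately has also been disputed in dynamical theories [7, 8].

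Here we settle these questions for the functional of [5] in two limits, at every strength of disorder. We know of no earlier analytic solution covering its frozen region. The replica method and the Gaussian ansatz are taken as given, and our theorems concern the resulting variational problem.

Several tools come from spherical spin glasses. The entropy functional and its optimality criterion are due to Crisanti and Sommers and to Talagrand [9]. For several species, see [10] on convexity and [11] on simultaneous symmetry breaking. Resolvent parametrisations of the modes go back to Mézard and Parisi [12], and functionals of the type (8) below occur for elastic manifolds [13]. Counting sign changes to restrict a Parisi measure follows [14]. Mixed continuous and one-step phases were found in the $2+p$ spin model [15]. Our contribution is the controlled reduction of the copolymer problem to such a functional, and its solution.

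The model is a ring of $N$ monomers in three dimensions:

$$
\beta H=\frac\kappa2\sum_i(\mathbf r_{i+1}-\mathbf r_i)^2+\sum_{m=2}^4\frac{u_m}{m!}\sum_{\{i_1\dots i_m\}}\prod_{n=2}^m\delta(\mathbf r_{i_1}-\mathbf r_{i_n})+\sum_{\{ij\}}\lambda_i\,\delta(\mathbf r_i-\mathbf r_j).
$$

Here $\kappa=3/l^2$, with $l$ the bond length, and $u_4>0$. The quenched $\lambda_i$ are independent centred Gaussian variables of variance $\tilde\Delta^2$. Braces denote distinct indices. As in Appendix A of [5], coinciding indices are also omitted after the disorder average.

## 2. Variational approach

Put $\theta_q=2\pi q/N$ and $\langle\cdot\rangle=N^{-1}\sum_{q=1}^{N-1}$. Mode $q$ has variance $a_q/N>0$ per Cartesian component. Its normalised correlation between replicas is a nondecreasing function $R_q(u)\ge0$ on $[0,1]$, with $\sup R_q<1$. Both are symmetric under $q\to N-q$. Define

$$
s=\langle a_q\rangle=R_g^2/3,\qquad C_n(R)=\langle a_qR_q\cos n\theta_q\rangle,
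$$
$$
D_{ijk}(R)=C_0-C_{i-j}-C_{k-j}+C_{i-k},\qquad D_{ij}=D_{iji}(1).
$$

Let $X_{i_1\dots i_m}$ be the covariance determinant of one Cartesian component of the $m-1$ differences $\mathbf r_{i_n}-\mathbf r_{i_1}$. Set

$$
E_m=(2\pi)^{-3(m-1)/2}\sum_{\{i_1\dots i_m\}}X^{-3/2},\qquad W(R)=(2\pi)^{-3}\sum_{\{ijk\}}\big[D_{ij}D_{jk}-D_{ijk}(R)^2\big]^{-3/2}.
$$

Up to a constant, the free energy of [5, Appendix A] is

$$
\begin{aligned}\Phi(a,R)={}&\frac32\sum_q\Big\{2\kappa(1-\cos\theta_q)a_q-1-\log\kappa a_q-S[R_q]\Big\}\\&+\frac{u_2}2E_2+\frac{u_3-3\tilde\Delta^2}6E_3+\frac{u_4}{24}E_4+\frac{\tilde\Delta^2}2\int_0^1W(R(u))\,du.\end{aligned}\tag{1}
$$

It is maximised over $R$ and then minimised over $a$. We have integrated the entropy of [5] by parts, which gives

$$
S[R]=\int_0^1\Big(\frac1{\phi_R(r)}-\frac1{1-r}\Big)dr,\qquad\phi_R(r)=1-r-\int_0^1(R(u)-r)_+\,du.
$$

Two inequalities will be used repeatedly. First, $D_{ijk}(R)$ is a scalar product $(y,Ry')$ with $|y|^2=D_{ij}$, $|y'|^2=D_{jk}$ and $\|2R-1\|\le1$. Hence

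$$
|2D_{ijk}(R)-D_{ijk}(1)|\le\sqrt{D_{ij}D_{jk}},\qquad D_{ij}D_{jk}-D_{ijk}(R)^2\ge\tfrac14X_{ijk}.\tag{2}
$$

In particular, $W$ is smooth on the closed cube $0\le R_q\le1$.

Second, expand $1/\phi_R$ about $1/\phi_{R^*}$ for any reference function $R^*$. The remainder after first order is $(\phi_R-\phi_{R^*})^2/(\phi_R\phi_{R^*}^2)$, so

$$
S[R]\ge S[R^*]+\int_0^1[h(R)-h(R^*)]\,du+\|\phi_R-\phi_{R^*}\|_2^2,\qquad h(y)=\int_0^y\frac{(y-r)\,dr}{\phi_{R^*}(r)^2}.\tag{3}
$$

For $R^*=0$ we have $h=h_0$, where $h_0(y)=-\log(1-y)-y$. In general $h'\ge h_0'$. Applying (3) with $R^*=\min(R,\bar r)$ shows that truncation at a level $\bar r$ close to $1$ cannot lower $\Phi$. Maximisers therefore exist by Helly's theorem.

**Theorem 1.** *For any $N\ge4$ and any $a$, the unfrozen state $R\equiv0$ is the maximiser if and only if $\tilde\Delta\le\tilde\Delta_f(a)$, where*

$$
\tilde\Delta_f(a)^{-2}=\sup_{R\ne0}\frac{W(R)-W(0)}{3\sum_qh_0(R_q)}.\tag{4}
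$$

*The supremum is over vectors $R$ independent of $u$. With an absolute constant $C$,*

$$
\tilde\Delta_f(a)^2\le C\,s^{5/2}D_{01}^{1/2}N^{-2}.\tag{5}
$$

*Proof.* Sufficiency is (3) with $R^*=0$. For necessity take $R_q(u)=R_q\mathbf 1_{u>1-\eta}$, for which $S=\eta h_0(R_q)+O(\eta^2)$.

Since $D_{ij}\le4s$, we have $W(R)-W(0)\ge cs^{-5}\sum D_{ijk}(R)^2$. The mean of $D_{ijk}(R)$ over triples is $N\langle aR\rangle/(N-1)$. Taking $R_q=\eta a_q$ and $\eta\to0$ gives $\tilde\Delta_f^{-2}\ge c'N^2s^{-5}\langle a^2\rangle$.

With $|q|=\min(q,N-q)$, we have $D_{01}\ge16\langle(|q|/N)^2a_q\rangle$. The modes with $|q|/N\le\sqrt{D_{01}/8s}$ thus carry at least half of $s$. Cauchy–Schwarz gives $\langle a^2\rangle\ge s^{5/2}/\sqrt{8D_{01}}$, which proves (5). ∎

A compact globule with bounded mean square bond length has $s=O(N^{2/3})$ and $D_{01}=O(1)$, so $\tilde\Delta_f=O(N^{-1/6})$. Its freezing threshold therefore tends to zero with increasing chain length.

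## 3. Exact analysis

### Long chains

Let $N\to\infty$ at fixed $\kappa$, with

$$
u_m=v_mN^{1-m},\qquad\tilde\Delta^2=gN^{-2},\qquad g>0.\tag{6}
$$

This is the mean field regime of a thin chain [16], whose monomer volume is of order $l^3/N$. Gaussian virial functionals can have spurious singular solutions in which monomers collapse in pairs [17]. We exclude them by requiring $1/L\le a_q\le L$, with $L$ an arbitrarily large constant. Write $\Phi_N=\min_a\max_R\Phi$.

Introduce the variables

$$
\rho=(2\pi s)^{-3/2},\qquad t=2\kappa s=2R_g^2/l^2,\qquad b=g\rho^2/32,
$$

and the functions

$$
\begin{gathered}\xi(Q)=\tfrac43\big[(1-Q^2/4)^{-3/2}-1\big],\qquad w=\xi''=(1+Q^2)(1-Q^2/4)^{-7/2},\\M(y)=\sqrt{t^2+y^{-2}}-t,\qquad K(y)=-M'(y)=\frac1{y^2\sqrt{1+t^2y^2}}.\end{gathered}\tag{7}
$$

For a distribution function $x$ with support in $[0,1)$, put $\phi(Q)=\int_Q^1x$, and define

$$
J(b,t)=\max_x\Big\{b\int\xi\,dx-\int_0^1\big[M(\phi(Q))-M(1-Q)\big]dQ\Big\}.\tag{8}
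$$

This functional is strictly concave. Its derivative with respect to the measure $dx$ is

$$
\Gamma(Q)=b\xi(Q)-\int_0^Q\sigma,\qquad\sigma(Q)=\int_0^QK(\phi).
$$

Thus **$x$ is optimal exactly when $dx$ is supported on the maximisers of $\Gamma$.**

To see that an optimum exists, define $\bar Q<1$ by $\int_0^{\bar Q}K(1-r)\,dr=b\xi'(1)$. For every $x$, $\Gamma$ decreases beyond $\bar Q$. The maximiser among measures on $[0,\bar Q]$, which exists by compactness, is therefore the unique global one.

From now on $x$ is this optimum and $Q^*(u)$ is its quantile function. Put $e_\theta=t(1-\cos\theta)$ and

$$
\begin{gathered}\chi_\theta(Q)=\frac1{e_\theta+M(\phi(Q))},\qquad A_\theta(Q)=\int_0^Q\chi_\theta^2\,d\sigma,\\a^*_\theta=sA_\theta(1),\qquad R^*_\theta(u)=\frac{A_\theta(Q^*(u))}{A_\theta(1)}.\end{gathered}\tag{9}
$$

Finally, let

$$
f(\rho)=f_0(\rho)+\tfrac32J(b,t),\qquad f_0=\tfrac32I(t)+c_2\rho+c_3\rho^2+c_4\rho^3,\tag{10}
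$$
$$
I(t)=\operatorname{arsinh}\frac1t+t-\sqrt{1+t^2},\quad c_2=\frac{v_2}{4\sqrt2},\quad c_3=\frac{v_3}{18\sqrt3}-\Big(\frac1{6\sqrt3}-\frac1{16}\Big)g,\quad c_4=\frac{v_4}{192}.
$$

The polynomial part of $f_0$ agrees with Eq. (22) of [4].

**Theorem 2.** *If $f\ge0$ everywhere (the coil), then $\Phi_N/N\to0$ as $N\to\infty$ and then $L\to\infty$. If $\min f<0$ (the globule), then for every sufficiently large $L$,*

$$
\Phi_N=N\min_\rho f(\rho)+O(1).
$$

*In the globule, any optimal pair $(a,R)$ has $f(\rho)=\min f+O(1/N)$. With (9) evaluated at its density,*

$$
\big\langle(a_q-a^*_{\theta_q})^2\big\rangle=O(N^{-1}),\qquad\big\langle\|\phi_{R_q}-\phi_{R^*_{\theta_q}}\|_2^2\big\rangle=O(N^{-1/2}).
$$

*If $J>0$ at the minimisers of $f$, then for large $N$ no $R_q$ vanishes identically. Moreover, for each fixed $k$, the $k$-step scheme then misses $\Phi_N$ by an amount of order $N$.*

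The proof is in Appendix A.

### The order parameter

Define the decreasing function $\psi$ by $K(\psi(Q))=bw(Q)$, which is a cubic equation for $\psi^2$. Put

$$
z(y)=\frac{t^2y^2}{1+t^2y^2},\quad\alpha(z)=\frac{2-z+2z^2}{(2+z)^2},\quad\omega(Q)=\frac15\Big[1+\frac4{3Q^2}-\frac{14(3-Q^2)}{3(3+Q^2)^2}\Big].
$$

**Theorem 3.** *For each $t\ge0$, the equation $\alpha(z(1-Q))=\omega(Q)$ has a unique root $Q_c\in(0,1)$. Set*

$$
b_f=(1+t^2)^{-1/2},\qquad b_c=K(1-Q_c)/w(Q_c).
$$

*Then $b_f<b_c$, and the optimum in (8) is as follows.*

- ***Liquid**, $b\le b_f$. All the mass is at $Q=0$, and $J=0$.*
- ***Frozen phase F1**, $b_f<b\le b_c$. We have $x=-\psi'$ on $[0,Q_1)$ and $x=1$ from $Q_1$ on, where $Q_1$ is the unique root of $\psi(Q)=1-Q$. The support is $[0,Q_1]$.*
- ***Frozen phase F2**, $b>b_c$. We have $x=-\psi'$ on $[0,Q_0)$, $x=m$ on $[Q_0,Q_1)$, and $x=1$ from $Q_1$ on. The support is $[0,Q_0]\cup\{Q_1\}$. The parameters are the unique solution, with $0<Q_0<Q_1<1$ and $0<m<1$, of*

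$$
\psi(Q_0)=1-Q_1+m(Q_1-Q_0),\qquad\int_{Q_0}^{Q_1}Q^j\,[bw-K(\phi)]\,dQ=0\quad(j=0,1).\tag{11}
$$

The proof is in Appendix B. Replica symmetry is broken continuously in both frozen phases, and a gap opens in the overlap distribution at $b_c$. For $t=0$, $Y=Q_c^2$ solves $Y^3+2Y^2+13Y=8$. This gives $Q_c\approx0.745$ and $b_c\approx5.86$.

For $b=b_f(1+\delta)$ with small $\delta>0$, expand $bw(Q_1)=K(1-Q_1)$ and use $\partial_bJ=\int\xi\,dx\simeq Q_1^2/2$. We find

$$
Q_1\simeq\frac{1+t^2}{2+3t^2}\,\delta,\qquad J\simeq\frac{(1+t^2)^{3/2}}{6(2+3t^2)^2}\,\delta^3.\tag{12}
$$

### The phase diagram

**Theorem 4.** *Fix $\kappa$, $v_3$ and $v_4$. For each $g$ there is a single collapse transition as $v_2$ decreases, and the density jumps there. There is a unique $g_*\in(0,\infty)$ with the following properties.*

*(i) For $g<g_*$ the phases occur in the order coil, liquid, F1, F2. The globule density is unique and continuous. Freezing is of third order and takes place on the line*

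$$
g=\frac{32}{\rho^2\sqrt{1+t^2}},\qquad-\frac{v_2}{4\sqrt2}=\frac{\sqrt{1+t^2}-t}\rho+2c_3\rho+3c_4\rho^2,\qquad t=\frac\kappa\pi\rho^{-2/3}.\tag{13}
$$

*(ii) This line meets the collapse line at $g_*$. For $g>g_*$ the coil collapses directly to a frozen globule, and there is no liquid phase.*

*Proof.* We have $f_0'=P+c_2+2c_3\rho+3c_4\rho^2$, with $P=(\sqrt{1+t^2}-t)/\rho$. Writing $\eta=t/\sqrt{1+t^2}$,

$$
\rho^2P''/P=(1-\tfrac23\eta)(2-\tfrac23\eta)-\tfrac49\eta(1-\eta^2)>0.
$$

Hence $G(\rho)=f_0/\rho-c_2=\int_0^1f_0'(\tau\rho)\,d\tau-c_2$ is strictly convex. It diverges at $0$ and at $\infty$. Its minimiser $\rho_c(g)$ is continuous and increasing in $g$, because $c_3$ decreases with $g$. Collapse occurs at $c_2=-\min[G+3J/(2\rho)]$, and so at positive density.

The ratio $b/b_f=g\rho^2\sqrt{1+t^2}/32$ increases with $g$ and with $\rho$. Evaluated at $\rho_c(g)$, it equals $1$ for exactly one value $g_*$. By (12), $f=f_0$ and $f'=f_0'$ wherever $b\le b_f$.

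An unfrozen minimiser with $f\le0$ satisfies $f_0'=0$, so $f_0=-\rho^2G'\le0$ and $\rho\ge\rho_c$. This is impossible for $g>g_*$. At $g=g_*$ the density at collapse is $\rho_c$, where $b=b_f$. This proves (ii).

For $g\le g_*$ we have $f(\rho_c)=f_0(\rho_c)$. Since $G$ decreases below $\rho_c$, every minimiser with $f\le0$ lies in $[\rho_c,\infty)$. There $f_0''=2G'+\rho G''>0$.

The term $J$ is also convex in $\rho$. Indeed, $b\propto\rho^2$, and the subtracted term in (8) is $\int_0^1dQ\int_\phi^{1-Q}K(y)\,dy$. The function $K(y)$ is concave in $\rho$, because $d\log K/d\log\rho=\frac23z(y)$ lies in $[0,1)$ and decreases.

The minimiser is therefore unique, and it increases continuously to infinity as $v_2$ decreases. It reaches $b=b_f$ on the line (13). Since $f_0''>0$, the shift of the density changes (12) only at higher order, so the transition is of third order.

As $\rho$ increases further, $\psi$ decreases and the root of $\psi(Q)=1-Q$ increases to $1$, while $t$ decreases. By property (B2) of Appendix B, F1 gives way to F2 exactly once. ∎

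### Scale dependence

Let $Q_1$ be the largest overlap. The frozen fraction of mode $\theta$ is $R_\theta=A_\theta(Q_1)/A_\theta(1)$. It is positive for every $\theta$ as soon as $b>b_f$.

It also decreases strictly on $0\le\theta\le\pi$. For $\theta'>\theta$, the ratio $\chi_{\theta'}/\chi_\theta$ increases with $Q$, so the normalised measure $dA_{\theta'}$ gives less weight to $[0,Q_1]$.

Near the transition, (9) and (12) give

$$
R_\theta\simeq\frac{\sqrt{1+t^2}}{2+3t^2}\;\frac\delta{\sqrt{1+t^2}-t\cos\theta}.\tag{14}
$$

For a large globule ($t\gg1$) and $\theta\ll1$, this is $\frac23\delta/(1+t^2\theta^2)$. Short wavelength modes thus have very small amplitudes, but all modes share one threshold.

### Dense globules of finite length

We now drop the scaling (6) and the bounds on $a_q$.

**Theorem 5.** *Fix $N\ge20$, $\kappa$, $u_3$, $u_4$ and $b>0$. Let $u_2\to-\infty$, with*

$$
\tilde\Delta^2=2\sqrt2\,b\Big(1-\frac3N\Big)\frac{u_4}{|u_2|},\qquad(2\pi a_0)^{-3}=\frac{8\sqrt2\,|u_2|}{(N-2)(N-3)u_4}.
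$$

*Then $\max_R\Phi$ has local minimisers with $a_q/a_0\to1$ for all $q$. Along any such family, $R\equiv0$ eventually if $b<1$. If $b>1$, every $R_q(u)$ converges in $L^1$ to the function $Q^*(u)$ of Theorem 3 at $t=0$.*

The proof is in Appendix C. The dense globule therefore freezes at

$$
\tilde\Delta_f^2\simeq2\sqrt2\,(1-3/N)\,u_4/|u_2|.\tag{15}
$$

The asymptotic exponent is $\gamma=1/2$, including at both chain lengths shown in [5]. As a check, (13) gives $g\simeq2\sqrt2\,v_4/|v_2|$ as $\rho\to\infty$, in agreement with (15).

## 4. Discussion and Conclusions

For long thin chains, the Gaussian replica theory reduces to the function (10) of one variable, and (9) gives all mode correlations. The solution confirms the meeting of three phases suggested in [5] and reveals a second frozen phase. It also shows that the one-step scheme is inexact throughout the frozen region, and that the scale dependence of freezing is a smooth crossover.

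The fitted exponent $0.66$ is not the asymptotic one for the dense globule. Equation (13) has an intermediate slope $2/3$ when $t\gg1$ and three-body repulsion fixes the density. We have not shown that this explains the fit.

The results have three limitations. For $N\to\infty$ at fixed $u_m$ we prove only Theorem 1. For $g>g_*$ we have not excluded a density jump within the frozen region. Finally, solving the variational problem does not establish replica symmetry breaking in the microscopic model, for which the different approximation of [4] finds none.

## Appendix A. Proof of Theorem 2

All error terms are uniform in $R$ and in the allowed $a$. Constants may depend on $L$.

**Reduction.** Orthogonality of the Fourier modes gives

$$
\sum_{n\ne0}C_n=-C_0,\qquad\sum_nC_n^2=\langle a^2R^2\rangle\le L^2.
$$

In a sum over distinct indices, each index difference is uniform on the nonzero residues. The corresponding $C_n$ thus has mean and mean square $O(1/N)$.

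Each summand of $E_m$ or $W$ is the power $-3/2$ of a polynomial in the $C_n(1)$ and $C_n(R)$. This polynomial is bounded away from zero, by $X\ge mL^{1-m}$ and (2). When the $C_n$ with $n\ne0$ are set to zero, it equals $ms^{m-1}$ or $4s^2-C_0(R)^2$, which are also bounded away from zero. Taylor's formula to first order therefore gives

$$
\Phi/N=\tfrac32\mathcal P(a,R)+c_2\rho+c_3\rho^2+c_4\rho^3+O(1/N),\tag{A1}
$$
$$
\mathcal P=\big\langle e_{\theta_q}a_q/s-1-\log\kappa a_q-S[R_q]\big\rangle+b\int_0^1\xi\big(\langle aR(u)\rangle/s\big)\,du.
$$

We now treat $s$ in $\mathcal P$ as a fixed parameter. Changing it by $O(1/N)$ changes $\mathcal P$ by $O(1/N)$.

**Identities.** Let a bar denote the average over $\theta$. Elementary integration gives $\overline\chi=\phi$ and $\overline{\chi^2}=1/K(\phi)$, so $\overline{A(Q)}=Q$ and $\overline{a^*}=s$. The density $\chi^2K(\phi)$ is bounded above and below and has bounded $\theta$-derivative. Mode sums of starred quantities can thus be replaced by bars, with error $O(1/N)$.

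From $\phi'=-x$ we obtain

$$
d(1/\chi)=x\,d\sigma,\qquad d\chi=-x\,dA,\qquad A(1)=A(\bar Q)+\chi(\bar Q).\tag{A2}
$$

Put $r_\theta(Q)=A_\theta(Q)/A_\theta(1)$. Then $\phi_{R^*}(r(Q))=\chi(Q)/A(1)$, and the function $h$ of (3) satisfies

$$
h_\theta'(r_\theta(Q))=A_\theta(1)\sigma(Q),\qquad\overline{h_\theta(r_\theta(Q))}=\int_0^Q\sigma.\tag{A3}
$$

**The value.** We have $S[R^*]=\int_0^{\bar Q}\chi\,d\sigma+\log[\chi(\bar Q)/A(1)]$. Using $e\chi=1-M\chi$,

$$
eA(1)-1-\log\kappa a^*-S[R^*]=-\log[\kappa s\chi(\bar Q)]-M(1-\bar Q)\chi(\bar Q)-\int_0^{\bar Q}M(\phi)\,dA.
$$

The average of the right side is $V(1-\bar Q)-\int_0^{\bar Q}M(\phi)\,dQ$, where

$$
V(y)=\overline{\log[(e+M(y))/\kappa s]}-yM(y).
$$

Since $V'=-M$ and $V(1)=I(t)$,

$$
\mathcal P(a^*,R^*)=I+J+O(1/N).\tag{A4}
$$

**Maximum over $R$.** For a vector $R$, put $Q=\langle a^*R\rangle/s$ and $Q'=\min(Q,\bar Q)$. Bound each convex function $h_\theta$ below by its tangent at $r_\theta(Q')$. By (A3),

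$$
\langle h(R)\rangle\ge\int_0^{Q'}\sigma+\sigma(Q')(Q-Q')-O(1/N).
$$

Since $\sigma(\bar Q)\ge b\xi'(1)$, it follows that $b\xi(Q)-\langle h(R)\rangle\le\max\Gamma+O(1/N)$. Equality holds to this accuracy for $R=R^*(u)$, by the optimality of $x$. Inequality (3) now yields

$$
\mathcal P(a^*,R)\le I+J-\big\langle\|\phi_R-\phi_{R^*}\|_2^2\big\rangle+O(1/N).\tag{A5}
$$

**Minimum over $a$.** The function $\mathcal P(\cdot,R^*)$ is uniformly convex on the relevant bounded set, because $\xi$ is convex and $-\log a$ is uniformly convex there. On the support of $dx$ we have $b\xi'=\sigma$. Hence, up to $O(1/N)$, the derivative $N\partial\mathcal P/\partial a_q$ at $a^*$ equals

$$
\frac{eA(1)-1+\int\sigma A\,dx}{sA(1)}.
$$

Integration by parts using (A2) gives $\int\sigma A\,dx=1+A(1)[\sigma(\bar Q)-1/\chi(\bar Q)]$. The derivative is therefore $[\sigma(\bar Q)-M(1-\bar Q)]/s$, independently of $q$. For $\langle a\rangle=s$ we conclude that

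$$
\mathcal P(a,R^*)\ge I+J+c\langle(a-a^*)^2\rangle-O(1/N).\tag{A6}
$$

**Conclusion.** Equations (A1) and (A6) give $\max_R\Phi/N\ge f(\rho)-O(1/N)$ for every allowed $a$. By (A5), $a^*$ attains this bound whenever $L$ is large enough to admit it. Since $f(0+)=0$, both statements on $\Phi_N$ follow, together with the estimates on $\rho$ and $a$.

The function $\mathcal P$ is Lipschitz in $a$ for the norm $\langle a^2\rangle^{1/2}$, uniformly in $R$. A maximiser at $a$ is thus within $O(N^{-1/2})$ of maximal at $a^*$, and (A5) gives the estimate on $R$.

Now suppose $J>0$. In a $k$-step scheme, each $\phi_{R_q}$ has at most $k+2$ linear pieces. By Theorem 3, $\phi_{R_\theta^*}$ is strictly concave on an interval. By compactness it stays a positive distance from all such functions, uniformly in $\theta$. So (A5) gives an error of order $N$.

Finally, up to a positive factor independent of $u$, $\partial W/\partial R_q$ is the mean over triples of

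$$
\frac{D_{ijk}}{(D_{ij}D_{jk}-D_{ijk}^2)^{5/2}}\,\big[1-\cos(i-j)\theta_q-\cos(k-j)\theta_q+\cos(i-k)\theta_q\big].
$$

The bracket is bounded and has mean $N/(N-1)$. With $Q=\langle aR\rangle/s$, the first factor equals $s^{-4}Q(4-Q^2)^{-5/2}$ up to a mean absolute error $O(N^{-1/2})$. The convergence already proved keeps $\int Q\,du$ bounded away from zero.

Hence $\int\partial_{R_q}W\,du>0$ for every $q$ when $N$ is large. If $R_q\equiv0$, replacing it and $R_{N-q}$ by a small constant $\eta$ gains order $\eta$ in $\Phi$, at an entropy cost $O(\eta^2)$. This contradicts optimality. ∎

## Appendix B. Proof of Theorem 3

Since $\Gamma''=K(\psi)-K(\phi)$, the sign of $\Gamma''$ is opposite to that of $d=\psi-\phi$. Also $\Gamma'(0)=0$.

**Shape of $\psi$.** Let $\ell=\log w$ and $z=z(\psi)$. Differentiation gives

$$
\ell'=\frac{5Q(3+Q^2)}{(1+Q^2)(4-Q^2)},\quad\frac{\ell''}{\ell'^2}=\omega,\quad\psi'=-\frac{\psi\ell'}{2+z},\quad\psi''=\frac{\psi\ell'^2}{2+z}\,[\alpha(z)-\omega].\tag{B1}
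$$

The function $\omega$ decreases strictly from $\infty$ to $7/20$. Indeed, with $Y=Q^2\le1$, its derivative has the sign of $7Y^2(9-Y)-2(3+Y)^3<0$.

The derivative $\alpha'$ has the sign of $3z-2$, with $\alpha(0)=1/2$ and $\alpha(1)=1/3$. Thus $\alpha\ge7/20$ forces $z<2/3$, where $\alpha$ is decreasing. Consequently,

$$
\alpha(z)\ge\omega(Q),\quad z'\le z,\quad Q'>Q\quad\Longrightarrow\quad\alpha(z')>\omega(Q').\tag{B2}
$$

With the endpoint values, this gives the existence and uniqueness of $Q_c$. It also shows that $\psi$ is strictly concave up to some $Q_I\le1$, and strictly convex afterwards.

If $b\ge b_f$, then $\psi(0)\le1$, and (B1) gives $\psi\le w^{-1/3}$. The function $w^{-1/3}\ell'$ increases, since $\omega>1/3$. We have $\ell'(1)=10/3$ and $w(1)=256/(27\sqrt3)\approx5.47$, so

$$
|\psi'|\le\tfrac53w(1)^{-1/3}<1.\tag{B3}
$$

**Liquid and F1.** At $b=b_f$, (B3) gives $\psi\ge1-Q$. This remains true for smaller $b$, since $\psi$ increases as $b$ decreases. For $\phi=1-Q$, the function $\Gamma$ is then maximal at $0$, which proves the liquid case.

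For $b>b_f$, (B3) shows that $\psi=1-Q$ has a unique root $Q_*$. It increases from $0$ to $1$ with $b$, and equals $Q_c$ at $b_c$. By (B2), $\psi$ is concave on $[0,Q_*]$ exactly when $b\le b_c$. In that case the stated $x$ is a distribution function, and $\Gamma$ is constant on $[0,Q_*]$ and decreasing afterwards. Hence $x$ is optimal.

**The support for $b>b_c$.** At each support point, $\Gamma'=0$ and $\Gamma''\le0$. If the least support point were positive, $\phi$ would be constant below it and $\Gamma''$ strictly increasing. Then $\Gamma'$ would be negative at that point. So $0$ belongs to the support.

The support is not $\{0\}$, since that would give $\Gamma''(0)>0$. Nor is it an interval, since that would force $\phi=\psi$ to be concave on $[0,Q_*]$. There is therefore a gap.

At both ends of a gap, $\Gamma$ is maximal and $\Gamma'=0$. It is not constant in between, because $\psi$ is nowhere affine. Thus $d$ takes the signs $+,-,+$ at three successive points $y_1<y_2<y_3$ of the gap. It follows that $d'$ is negative somewhere, and positive at a later point $y<y_3$.

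Since $\phi$ is affine on the gap, $y>Q_I$. On $[y,1]$ the function $d$ is convex, hence increasing, and so it is positive from $y_3$ on. Therefore $\Gamma$ is strictly concave there, and the gap ends at the last support point. The support is thus $[0,Q_0]\cup\{Q_1\}$.

**Exclusion of $Q_0=0$.** Suppose $Q_0=0$, and put $p=K(\phi)^{-1/2}$ and $v=(bw)^{-1/2}$. The derivative of $K(y)^{-1/2}$ is $(1+t^2y^2)^{1/4}(1+z(y)/2)$, which is nondecreasing. So $p$ is convex on $[0,Q_1]$.

The difference $p-v$ has the sign of $\Gamma''$, so it passes from positive to negative values in the gap. At some $c\in(0,Q_1)$, therefore, $p(c)=v(c)$ and $p'(c)\le v'(c)$. Convexity gives

$$
p(0)\ge T(c),\qquad T(c)=v(c)-cv'(c).
$$

Now $T'=-cv''$ has the sign of $\omega-\frac12$, so $T$ first rises and then falls. Moreover, $T(0)=v(0)$ and $T(1)=\frac83w(1)^{-1/2}v(0)>v(0)$. Hence $p(0)>v(0)$, that is, $\Gamma''(0)>0$. This is a contradiction.

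**Equations (11).** On $[0,Q_0]$ we have $\phi=\psi$. Continuity of $\phi$, and equality of $\Gamma$ and of $\Gamma'$ at the two ends of the gap, give (11).

Conversely, take any solution of (11). Then $d(Q_0)=0$, and the two vanishing moments force at least two sign changes of $d$ in the gap. Since $d''=\psi''$ changes sign at most once, we must have $Q_0<Q_I$, $d'(Q_0+)>0$, and the sign pattern $+,-,+$. So $x$ is nondecreasing and $\Gamma$ is maximal on its support. The solution is therefore the unique optimum. ∎

## Appendix C. Proof of Theorem 5

Let $B$ be a symmetric matrix with zero diagonal and zero row sums. Write $\operatorname{av}$ for the mean over distinct indices, and put $\nu=\operatorname{av}B_{ij}^2$. Summing over one index gives

$$
\operatorname{av}B_{ij}=0,\qquad\operatorname{av}B_{ij}B_{ik}=-\frac\nu{N-2},\qquad\operatorname{av}B_{ij}B_{kl}=\frac{2\nu}{(N-2)(N-3)}.\tag{C1}
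$$

**Existence of the dense branch.** Write $a_q=a_0y(1+\epsilon_q)$ with $\sum\epsilon_q=0$, and take $B_{ij}=\langle\epsilon_q\cos(i-j)\theta_q\rangle$. If $B'$ is the submatrix on $m$ distinct indices, then

$$
X=(a_0y)^{m-1}\det(1+B')\;\mathbf 1^T(1+B')^{-1}\mathbf 1.
$$

With $Z=\mathbf 1^TB'\mathbf 1/m$, the relative change of $X^{-3/2}$ to second order in $B$ is

$$
\tfrac32Z+\tfrac34\operatorname{tr}B'^2-\tfrac3{2m}|B'\mathbf 1|^2+\tfrac{15}8Z^2.
$$

By (C1), the two- and four-body terms of (1) sum to a positive constant times

$$
|u_2|^{3/2}\Big[-3y^{-3/2}\big(1+\tfrac{15}8\nu\big)+y^{-9/2}(1+k_N\nu)+O(|\epsilon|^3)\Big],
$$
$$
k_N=\frac{117}{16}-\frac9{4(N-2)}+\frac{45}{8(N-2)(N-3)}>\frac{45}8.
$$

The bracket is independent of $u_2$ and has a strict local minimum at $y=1$, $\epsilon=0$. All other terms of $\max_R\Phi$ are $O(|u_2|)$ nearby. Minimisers over a small closed neighbourhood therefore converge to this point, and are eventually interior.

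**All modes agree at $a_q=a_0$.** Here $D_{ij}=2a_0$. Put $Q_{ijk}=D_{ijk}(R)/a_0$, so that $|Q_{ijk}|\le3/2$ by (2). The $R$-dependent part of (1) is

$$
\tfrac32(N-1)\Big\{b\int_0^1\operatorname{av}\xi(Q_{ijk}(u))\,du-\operatorname{av}_qS[R_q]\Big\}.\tag{C2}
$$

We claim that

$$
\operatorname{av}\xi(Q_{ijk})\le\operatorname{av}_q\xi(R_q),\tag{C3}
$$

with equality only when all the $R_q$ coincide.

Let $r$ and $\Sigma^2$ be the mean and variance of the $N-1$ numbers $R_q$. Take $B_{ij}=\langle(R_q-r)\cos(i-j)\theta_q\rangle$. Then $Q_{ijk}=r-B_{ij}-B_{jk}+B_{ik}$ and $\nu=\Sigma^2/N$. By (C1), $Q_{ijk}$ has mean $r$ and variance

$$
\frac{3N-4}{N(N-2)}\,\Sigma^2\le\frac{\Sigma^2}{6.4}\qquad(N\ge20).
$$

The function $w$ is even, convex and increasing in $|Q|$. Taylor's formula about $r$ therefore gives

$$
\operatorname{av}\xi(Q_{ijk})\le\xi(r)+\Lambda_+\Sigma^2/6.4,\qquad\operatorname{av}_q\xi(R_q)\ge\xi(r)+\Lambda_-\Sigma^2,
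$$
$$
\Lambda_+=\int_0^1\tau\,w\big(\tau r+\tfrac32(1-\tau)\big)\,d\tau,\qquad\Lambda_-=\int_0^1\tau\,w(\tau r)\,d\tau.
$$

The function $\Lambda_+$ is convex in $r$, with

$$
\Lambda_+(0)=\tfrac49\xi(\tfrac32)<1.5,\qquad\Lambda_+(1)=4\big[\xi(\tfrac32)-\xi(1)-\tfrac12\xi'(1)\big]<6.2.
$$

The power series of $w$ gives $\Lambda_-\ge\frac12+\frac{15}{32}r^2+\frac15r^4$. Using $r^4\ge r^2/2-1/16$,

$$
6.4\Lambda_--\Lambda_+\ge1.62-4.7r+3.64r^2>0,
$$

since the discriminant is negative. This proves (C3).

By (C3), the braces in (C2) are bounded by an average of $N-1$ copies of the functional (8) at $t=0$. Their unique maximiser is thus $R_q=Q^*$ for all $q$.

**Passage to the limit.** The product $\tilde\Delta^2W$ depends only on $b$, $a/a_0$ and $R$, and it is smooth. By the truncation argument of Section 2, maximisers stay uniformly below $1$. Compactness and uniqueness then give convergence in $L^1$.

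Finally, $W(R)-W(0)$ vanishes to second order at $R=0$, and $h_0(y)\ge y^2/2$. By (4), $\tilde\Delta^2/\tilde\Delta_f(a)^2$ is therefore continuous in $a/a_0$. It equals $b$ at $a_q=a_0$, by (C3) and Theorem 3. For $b<1$, Theorem 1 gives $R\equiv0$ once $|u_2|$ is large. ∎
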